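\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{construction}[subsection]{Construction}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Der}{\operatorname{LogDer}}

\title{Square-zero extensions of associative log rings as torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of van der Horst and Lundemo that the second log Hochschild cohomology group of an associative log ring classifies its exact square-zero extensions. Such an extension is the same thing as a torsor under the split extension, and every torsor is glued from a $1$-cocycle on a free resolution. Logification enters only through its defining relations, and no bisimplicial techniques are needed. Their descriptions of abelian group objects as log bimodules and of square-zero extensions as homotopy pullbacks follow from the same argument.
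\end{abstract}

\maketitle

\section{Introduction}

Square-zero extensions of an associative ring are classified by $\Ext^2$ over its derived enveloping algebra, by work of Shukla \cite{Shu61}, Barr \cite{Bar67}, and Quillen \cite{Qui70}. Van der Horst and Lundemo \cite{vdHL26} recently proved a logarithmic version of this fact, for the following objects:

\begin{definition}[\cite{vdHL26}]
A \emph{pre-log ring} $X=(A,\varphi\colon M\to G,\alpha)$ is given by a ring $A$, a monoid $M$, a group $G$ acting on both by automorphisms, and equivariant monoid maps $\alpha\colon M\to(A,\cdot)$ and $\varphi\colon M\to G$, where $G$ acts on itself by conjugation. These must satisfy the \emph{Peiffer identities}
\[
mm'=(\varphi(m).m')m,\qquad \alpha(m)a=(\varphi(m).a)\alpha(m).
\]
It is a \emph{log ring} if $\alpha^{-1}A^\times\to A^\times$ is bijective.
\end{definition}

\subsection{Log Hochschild cohomology and exact square-zero extensions}
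A pre-log ring $X$ has an enveloping algebra $X^e_\heartsuit$, whose left modules are the \emph{$X$-bimodules}, and a derived enveloping algebra $X^e$ with $\pi_0X^e=X^e_\heartsuit$. We recall these in Sections \ref{sec:der} and \ref{sec:hh}, and exact square-zero extensions in Section \ref{sec:tors}. Our aim is a direct proof of the main result of \cite{vdHL26}:

\begin{theorem}[{\cite[Theorem 1.5]{vdHL26}}]\label{thm:main}
For every log ring $X=(A,\varphi\colon M\to G,\alpha)$ and every $X$-bimodule $J$, there is a canonical isomorphism between $\Ext^2_{X^e}(A,J)$ and the group, under Baer sum, of isomorphism classes of exact square-zero extensions of $X$ by $J$.
\end{theorem}

No flatness or integrality is assumed. For a free resolution $P_\bullet\to X$, the proof consists of three identifications:
\[
\Ext^2_{X^e}(A,J)\cong H^1\Der(P_\bullet,J)\cong\{J\text{-torsors}\}/{\cong}\;=\;\{\text{extensions by }J\}/{\cong}.
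\]
The first is a dimension shift. The second sends a torsor to the failure of a lift of $P_0$ to descend to $X$. The third holds because the log condition lifts $1+J$ to the monoid, and exactness then makes $1+J$ act simply transitively on all fibers.

\subsection{Relation to earlier work}
In \cite{vdHL26}, Theorem \ref{thm:main} is deduced from an equivalence of anima, which is proved by applying the Bousfield--Friedlander theorem \cite{BF78} to a square of \v{C}ech nerves. That route passes through the universal property of logification, the logification invariance of the enveloping algebra, a normal form for split exact log rings, and an animated universal derivation. The proof below needs none of these. It uses only the definitions of \cite{vdHL26} and two standard facts on simplicial resolutions, stated in \S\ref{subsec:res}.

The strategy is classical. The classification of torsors by $H^1$ is due to Beck \cite[Section 3]{Bec67}; see also \cite{Dus75}. We include the short argument as Proposition \ref{prop:cocycle}. The shift between Hochschild cohomology and the derived functors of derivations goes back to Barr--Rinehart \cite{BR66} and Quillen \cite{Qui70}. For commutative log rings, the corresponding deformation theory is due to Olsson \cite{Ols05} and Sagave--Sch\"urg--Vezzosi \cite{SSV16}.

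Our contribution is to check directly that this strategy applies to associative log rings. Some intermediate statements have counterparts in \cite{vdHL26}. Lemma \ref{lem:der} corresponds to Lemmas 7.8 and 7.10 there; we prove it by adapting the familiar dictionary between derivations and module extensions. Lemma \ref{lem:fibers}(2) and one direction of Proposition \ref{prop:tors} correspond to Lemmas 5.7, 5.8, 5.12, and 8.9 there.

\subsection{Outline}
Section \ref{sec:der} treats log derivations, and Section \ref{sec:tors} identifies extensions with torsors. Theorem \ref{thm:main} is proved in Section \ref{sec:hh}. Section \ref{sec:cor}, which is not needed for that proof, recovers the other two theorems from the introduction of \cite{vdHL26}.

\subsection{Conventions}
Rings and monoids are unital. We keep the notation $X=(A,\varphi\colon M\to G,\alpha)$ and $Y=(B,\psi\colon N\to H,\beta)$ throughout. We call $A$, $M$, and $G$ the \emph{components} of $X$, and an \emph{element} of $X$ is an element of one of them. Surjectivity, fibers, and equivalence relations are understood componentwise.

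Pre-log rings are three-sorted algebras defined by equations. Hence free objects exist, limits and quotients by congruences are formed componentwise, and bijective morphisms are isomorphisms. Moreover, a map is a morphism as soon as its precomposite with some surjective morphism is one.

\section{Logarithmic bimodules and derivations}\label{sec:der}
In this section $X$ is any pre-log ring. We show that its derivations are corepresented by the kernel of the augmentation $X^e_\heartsuit\to A$.

\subsection{Log bimodules}
An \emph{$X$-bimodule} is an $A$-bimodule $J$ with an additive left $G$-action such that
\begin{equation}\label{eq:bimod}
g(ajb)=(g.a)(gj)(g.b),\qquad \alpha(m)j=(\varphi(m)j)\alpha(m).
\end{equation}
Equivalently, it is a left module over the following quotient of a skew group ring:
\[
X^e_\heartsuit:=\big((A\otimes A^{\rm op})\rtimes G\big)\big/(r_m)_{m\in M},\qquad r_m:=\alpha(m)\otimes1-(1\otimes\alpha(m))\varphi(m).
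\]
The ring $A$ is an $X$-bimodule. We write $I_X$ for the kernel of the surjective module map $X^e_\heartsuit\to A$ that sends $1$ to $1$.

\begin{remark}
In \cite[Construction 4.4]{vdHL26}, the same ring is presented as the quotient of $A\otimes A^{\rm op}\otimes\mathbb Z[G\times M]$ by the balancing relations
\[
[a\alpha(m),\alpha(m')b,g,n]=[a,b,\varphi(m)g,mnm'].
\]
Taking $m=n=1$ eliminates the last entry, and the symbols $[a,b,g,1]$ multiply like the elements $(a\otimes b)g$ of the skew group ring. The remaining relations say that $(a\otimes b)r_mg=0$. These elements span the two-sided ideal $(r_m)_{m\in M}$, because $gr_m=r_{g.m}g$ and $r_m(a\otimes b)=(\varphi(m).a\otimes b)r_m$.
\end{remark}

\begin{construction}[Split extensions, as in {\cite[Construction 7.9]{vdHL26}}]
Let $J$ be an $X$-bimodule, and let $B=A\oplus J$ with $J^2=0$. By \eqref{eq:bimod}, $G$ acts on $B$ by ring automorphisms, and $\alpha(m)b=(\varphi(m).b)\alpha(m)$ for all $b\in B$. Put $U=1+J\subset B^\times$. Let $H$ be the semidirect product with elements $ug$ and relation $gu=(g.u)g$, and let $N=M\times_GH$. We let $H$ act on $N$ through $G$ on the first factor and by conjugation on the second. The projection $\psi\colon N\to H$ is equivariant, and the first Peiffer identity holds since it holds in each factor.

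Embed $U$ and $M$ in $N$ by $u\mapsto(1,u)$ and $m\mapsto(m,\varphi(m))$. Each element of $N$ is uniquely a product $um$, and $mu=(\varphi(m).u)m$. Define
\[
(ug).b:=u(g.b)u^{-1},\qquad \beta(um):=u\alpha(m).
\]
The map $\beta$ is multiplicative because $\alpha(m)u=(\varphi(m).u)\alpha(m)$. It commutes with the action of $G$, and with that of $U$, which is conjugation on both sides. Finally, $\beta(um)b=u(\varphi(m).b)\alpha(m)=(\psi(um).b)\beta(um)$. So we have defined a pre-log ring over $X$, denoted $X\ltimes J$.

Write $(m,j)=(1+j)m$ and $(g,j)=(1+j)g$. Then the elements of $X\ltimes J$ are the pairs $(x,j)$ with $x\in X$ and $j\in J$, and the operations other than ring addition are
\begin{equation}\label{eq:split}
\begin{aligned}
(a,j)(a',j')&=(aa',\,aj'+ja'),\\
(m,j)(m',j')&=(mm',\,j+\varphi(m)j'),\\
(g,j)(g',j')&=(gg',\,j+gj'),\\
(g,j).(a,j')&=(g.a,\,gj'+j(g.a)-(g.a)j),\\
(g,j).(m,j')&=(g.m,\,j+gj'-\varphi(g.m)j),\\
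\psi(m,j)=(\varphi(m),j),&\qquad\beta(m,j)=(\alpha(m),\,j\alpha(m)).
\end{aligned}
\end{equation}
Every second coordinate is additive in $(j,j')$. Thus fiberwise addition makes $X\ltimes J$ an abelian group object over $X$. For a morphism $P\to X$ we regard $J$ as a $P$-bimodule by restriction, so that $P\ltimes J=P\times_X(X\ltimes J)$.
\end{construction}

\subsection{Log derivations}
A \emph{log derivation} $\theta\colon X\to J$ is a $J$-valued function on the elements of $X$ such that $x\mapsto(x,\theta(x))$ is a morphism $X\to X\ltimes J$. Log derivations form an abelian group $\Der(X,J)$. Since $\theta(m)=\theta(\varphi(m))$, a log derivation is determined by its values on $A$ and $G$.

\begin{lemma}\label{lem:der}
There is a log derivation $D\colon X\to I_X$, natural in $X$, such that
\[
\Hom_{X^e_\heartsuit}(I_X,J)\to\Der(X,J),\qquad f\mapsto f\circ D
\]
is an isomorphism for every $X$-bimodule $J$. If $X$ is free on a basis $S$, then $I_X$ is a free module on the family $(D(s))_{s\in S}$.
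\end{lemma}

\begin{proof}
Regard $E=X^e_\heartsuit$ as an $X$-bimodule, and write $\epsilon$ for its unit element. Any element of the group of a pre-log ring acts on the whole pre-log ring by an automorphism. Composing the zero section of $X\ltimes E$ with the action of $(1,\epsilon)\in G\ltimes E$ therefore gives a log derivation, namely
\[
D(a)=\epsilon a-a\epsilon,\qquad D(g)=\epsilon-g\epsilon.
\]
Its values generate a submodule $I'\subset I_X$. Modulo $I'$, the generator $\epsilon$ is fixed by $G$ and commutes with $A$, so every element of $E/I'$ has the form $a\epsilon$. The augmentation sends $a\epsilon$ to $a$. Hence $I'=I_X$, and $f\mapsto f\circ D$ is injective.

Conversely, let $\theta$ be a log derivation. In the ring $W=A\oplus J$, put $\sigma(a)=a+\theta(a)$ and $v_g=1+\theta(g)$. By the definition of a log derivation, $\sigma$ is a ring map and
\[
v_{gg'}=v_g(g.v_{g'}),\qquad \sigma(g.a)v_g=v_g(g.\sigma(a)),\qquad \sigma(\alpha(m))=v_{\varphi(m)}\alpha(m).
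\]
Keep the right action of $A$ on $W$, and define new left actions by $a\triangleright w=\sigma(a)w$ and $g\triangleright w=v_g(g.w)$. The three identities say, in order, that this is a $G$-action and that the two conditions \eqref{eq:bimod} hold. For the last, note that
\[
\alpha(m)\triangleright w=v_{\varphi(m)}\alpha(m)w=v_{\varphi(m)}(\varphi(m).w)\alpha(m)=(\varphi(m)\triangleright w)\alpha(m).
\]
So $W$ is an $X$-bimodule. It contains $J$ with its original structure, with quotient $A$. The module map $E\to W$ sending $\epsilon$ to $-1$ thus restricts to a map $f\colon I_X\to J$. We have $f(D(a))=\sigma(a)-a=\theta(a)$ and $f(D(g))=v_g-1=\theta(g)$, which proves surjectivity.

If $X$ is free on $S$, then sections of $X\ltimes J\to X$ correspond to arbitrary lifts of the generators. Thus $\Der(X,J)=J^S$ for all $J$, and the last claim follows.
\end{proof}

\section{Square-zero extensions as torsors}\label{sec:tors}
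We now remove logification from the problem, by restating the definition of an exact square-zero extension in terms of an action of $J$.

\subsection{Exact square-zero extensions}
We recall the definitions from \cite[Sections 3 and 5]{vdHL26}. A morphism $p\colon Y\to X$ of log rings is \emph{exact} if $N\to M\times_GH$ is bijective. The logification of $(A,\psi\colon N\to H,p\beta)$ has as its monoid and group the quotients of semidirect products
\[
N^a=(N\ltimes A^\times)/(t\sim p\beta(t)),\qquad H^a=(H\ltimes A^\times)/(\psi(t)\sim p\beta(t)),
\]
where $t$ ranges over $(p\beta)^{-1}A^\times$. The morphism $p$ factors through maps $N^a\to M$ and $H^a\to G$, and it is \emph{strict} if both are bijective.

An \emph{exact square-zero extension} is a strict and exact morphism of log rings for which $B\to A$ is surjective with square-zero kernel. The kernel inherits an $X$-bimodule structure from $Y$, as we check below. An extension \emph{by $J$} comes with an identification of this bimodule with $J$. Morphisms of extensions by $J$ are morphisms over $X$ that induce the identity on $J$.

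We shall use that, for a square-zero extension of rings $B\to A$, the group $B^\times$ is the preimage of $A^\times$.

\begin{lemma}\label{lem:fibers}
Let $p\colon Y\to X$ be an exact morphism of log rings such that $B\to A$ is surjective with square-zero kernel $J$. For $j\in J$, let $u_j\in N$ be the unique element with $\beta(u_j)=1+j$.
\begin{enumerate}
\item The formulas $j*b=b+j$, $j*n=u_jn$, and $j*h=\psi(u_j)h$ define free actions of $J$ on the components of $Y$. Their orbits are the non-empty fibers of $p$.
\item The morphism $p$ is strict if and only if it is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The claim for $B$ is clear, and uniqueness gives $u_ju_{j'}=u_{j+j'}$. Since $X$ is log, $p(n)=1$ if and only if $\alpha(p(n))=1$, that is, $\beta(n)\in1+J$. So the $u_j$ form the fiber of $N$ over $1\in M$. Exactness says that $\psi$ maps the fiber over any $m\in M$ bijectively to the fiber over $\varphi(m)$. For $m=1$, this shows that $j\mapsto\psi(u_j)$ is an isomorphism from $J$ to $\ker(H\to G)$. This gives the claim for $H$, and the claim for $N$ follows because $\psi(j*n)=j*\psi(n)$.

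(2) Since $Y$ is log, every element of $A^\times$ has the form $p\beta(t)$. Hence $N\to N^a$ and $H\to H^a$ are surjective. The defining relations for $t=u_j$ show that these maps send $u_j$ and $\psi(u_j)$ to $1$. By (1), they are therefore constant on the fibers of $p$. So $N^a\to M$ and $H^a\to G$ are injective, and they have the same images as $p$.
\end{proof}

\begin{definition}
Let $J$ be an $X$-bimodule. A \emph{$J$-torsor} over $X$ is a surjective morphism $p\colon Y\to X$ of pre-log rings with a free action of $J$ on each component of $Y$, such that the orbits are the fibers of $p$ and the action map
\[
Y\ltimes J\to Y,\qquad (y,j)\mapsto j*y
\]
is a morphism. Morphisms of torsors are $J$-equivariant morphisms over $X$; they are automatically invertible. The \emph{Baer sum} of $Y$ and $Y'$ is the quotient of $Y\times_XY'$ by the antidiagonal action of $J$.
\end{definition}

\begin{proposition}\label{prop:tors}
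Let $X$ be a log ring and $J$ an $X$-bimodule. The actions of Lemma \ref{lem:fibers} identify the category of exact square-zero extensions of $X$ by $J$ with that of $J$-torsors over $X$.
\end{proposition}

\begin{proof}
Let $p\colon Y\to X$ be an exact square-zero extension with kernel $J$. It is surjective by Lemma \ref{lem:fibers}(2). By the Peiffer identities, $\psi(u_j)$ acts on $B$ and on $N$ as conjugation by $1+j$ and by $u_j$, respectively. In particular it acts trivially on $J$. So the actions of $B$ and $H$ on $J$ descend to $A$ and $G$, and \eqref{eq:bimod} is inherited from $Y$. This is the bimodule structure on the kernel.

Equivariance of $\beta$ gives $h.u_j=u_{hj}$, and hence $nu_j=u_{\psi(n)j}\,n$. Consequently,
\begin{align*}
(b+j)(b'+j')&=bb'+bj'+jb',\\
(u_jn)(u_{j'}n')&=u_{j+\psi(n)j'}\,nn',\\
(\psi(u_j)h)(\psi(u_{j'})h')&=\psi(u_{j+hj'})\,hh',\\
(\psi(u_j)h).(b+j')&=h.b+hj'+j(h.b)-(h.b)j,\\
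(\psi(u_j)h).(u_{j'}n)&=u_{j+hj'-\psi(h.n)j}\,(h.n),\\
\psi(u_jn)=\psi(u_j)\psi(n),&\qquad\beta(u_jn)=\beta(n)+j\beta(n).
\end{align*}
These are the formulas \eqref{eq:split} for $Y\ltimes J$. So the action map is a morphism, and $Y$ is a torsor by Lemma \ref{lem:fibers}(1).

Conversely, let $p\colon Y\to X$ be a torsor. As the action map is a morphism, $j*b=b+(j*0)$, and $j\mapsto j*0$ identifies $J$ with $\ker(B\to A)$ compatibly with the actions of $B$ and $H$. Since $B$ acts on $J$ through $A$, the kernel has square zero. For $n\in N$ over $m\in M$, the last line of \eqref{eq:split} gives
\[
\psi(j*n)=j*\psi(n),\qquad \beta(j*n)=\beta(n)+j\alpha(m).
\]
By the first identity, $\psi$ is bijective on fibers, so $p$ is exact. By the second, $\beta$ maps the fiber over $m$ bijectively to the fiber over $\alpha(m)$ whenever $\alpha(m)$ is a unit. Since $X$ is log and $B^\times=p^{-1}A^\times$, it follows that $Y$ is log. Lemma \ref{lem:fibers}(2) now shows that $p$ is strict.

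The second identity also gives $j*1=u_j$ in $N$. Multiplicativity of the action map then gives $j*n=u_jn$ and $j*h=\psi(u_j)h$, so the two constructions are mutually inverse. Finally, a morphism over $X$ that is the identity on $J$ preserves each $u_j$ and is therefore equivariant. The converse is clear.
\end{proof}

\section{Log Hochschild cohomology and cocycles}\label{sec:hh}
It remains to compare both $\Ext^2$ and torsors with $1$-cocycles on a resolution. We fix a pre-log ring $X$ and an $X$-bimodule $J$.

\subsection{Free resolutions}\label{subsec:res}
We use the following two facts.
\begin{enumerate}
\item Like any algebra defined by equations, $X$ has a \emph{free resolution} $P_\bullet\to X$. This is a simplicial pre-log ring over $X$ such that the $P_n$ are free on bases preserved by the degeneracies, and all fibers of $P_\bullet\to X$ are contractible Kan complexes. It is a cofibrant replacement of $X$, and any two free resolutions are related by a map over $X$ (\cite[Section II.4]{Qui67}; see also \cite[Section 5.5.9]{Lur09}).
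\item A simplicial module over a simplicial ring is cofibrant if it is degreewise free on bases preserved by the degeneracies (\cite[Section II.6]{Qui67}).
\end{enumerate}
We fix a free resolution $P_\bullet\to X$, and regard $\Der(P_\bullet,J)$ as a cochain complex with the alternating sum differential.

\subsection{The derived enveloping algebra}
The animated ring $X^e$ is defined in \cite[Definition 8.6]{vdHL26} by left Kan extension of $(-)^e_\heartsuit$ from finitely generated free pre-log rings. This extension preserves sifted colimits, and $(-)^e_\heartsuit$ preserves filtered colimits. Hence $X^e$ is modeled by the simplicial ring $E_\bullet=(P_\bullet)^e_\heartsuit$, and its module $A$ by the ring component $A_\bullet$ of $P_\bullet$.

A module over $\pi_0E_\bullet$ is a $P_0$-bimodule on which the two ends of every edge of $P_\bullet$ act alike, that is, an $X$-bimodule. So $\pi_0X^e=X^e_\heartsuit$, and $X$-bimodules are the discrete $X^e$-modules.

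\begin{lemma}\label{lem:shift}
For $n\geq1$ we have $\Ext^{n+1}_{X^e}(A,J)\cong H^n\Der(P_\bullet,J)$.
\end{lemma}

\begin{proof}
Put $I_\bullet=I_{P_\bullet}$. As $J$ is discrete, $\Ext^n_{E_\bullet}(E_\bullet,J)=0$ for $n\geq1$. The short exact sequence $0\to I_\bullet\to E_\bullet\to A_\bullet\to0$ thus gives
\[
\Ext^{n+1}_{E_\bullet}(A_\bullet,J)\cong\Ext^n_{E_\bullet}(I_\bullet,J).
\]
By Lemma \ref{lem:der}, $I_\bullet$ is degreewise free on bases preserved by the degeneracies, so it is cofibrant. Its derived base change to $X^e_\heartsuit$ is therefore the complex of free modules $X^e_\heartsuit\otimes_{E_\bullet}I_\bullet$. By adjunction, $\Ext^n_{E_\bullet}(I_\bullet,J)$ is the $n$th cohomology group of
\[
\Hom_{X^e_\heartsuit}(X^e_\heartsuit\otimes_{E_\bullet}I_\bullet,J)\cong\Der(P_\bullet,J),
\]
where we have used Lemma \ref{lem:der} again.
\end{proof}

\begin{proposition}\label{prop:cocycle}
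Isomorphism classes of $J$-torsors over $X$ correspond bijectively to elements of $H^1\Der(P_\bullet,J)$. Under this bijection, Baer sums correspond to sums.
\end{proposition}

\begin{proof}
Put $P=P_0$ and $R=P\times_XP$. The fibers of $P_\bullet\to X$ are contractible Kan complexes. Hence the endpoint map $(d_1,d_0)\colon P_1\to R$ is surjective, and the value of a $1$-cocycle on an edge depends only on its endpoints. So the $1$-cocycles are precisely the log derivations $c\colon R\to J$ satisfying
\begin{equation}\label{eq:cocycle}
c(x,y)+c(y,z)=c(x,z).
\end{equation}
The coboundary of $\theta\in\Der(P,J)$ is $\delta\theta(x,y)=\theta(y)-\theta(x)$.

Let $Y$ be a torsor. Since $P$ is free, $P\to X$ lifts to a morphism $s\colon P\to Y$. Define $c_s\colon R\to J$ by
\[
s(y)=c_s(x,y)*s(x).
\]
The morphism $Y\ltimes J\to Y\times_XY$, $(w,j)\mapsto(w,j*w)$, is bijective and hence an isomorphism. It follows that $c_s$ is a log derivation, and it clearly satisfies \eqref{eq:cocycle}. For the same reason, the lifts of $P\to X$ are exactly the maps $\theta*s$ with $\theta\in\Der(P,J)$. Since $c_{\theta*s}=c_s+\delta\theta$, the cocycles of the various lifts form one full cohomology class, which we assign to $Y$.

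Conversely, given a cocycle $c$, consider the relation
\begin{equation}\label{eq:glue}
(x,\,j+c(x,y))\sim(y,j)\qquad\text{for }(x,y)\in R\text{ and }j\in J
\end{equation}
on $P\ltimes J$. It is an equivalence relation by \eqref{eq:cocycle}. Because $c$ is a log derivation, it is the image of a morphism $R\ltimes J\to(P\ltimes J)\times(P\ltimes J)$, and so it is a congruence. Let $Y_c$ be the quotient, a pre-log ring over $X$. For each $x\in P$, the map $j\mapsto[x,j]$ is a bijection from $J$ to the fiber of $Y_c$ over the image of $x$. Translation in the second coordinate descends to $Y_c$, and its action map is a morphism because this is so on $P\ltimes J$. Thus $Y_c$ is a torsor. Its lift $x\mapsto[x,0]$ has cocycle $c$, so every class comes from a torsor.

If $Y$ is any torsor with a lift $s$ such that $c_s=c$, then the morphism $P\ltimes J\to Y$, $(x,j)\mapsto j*s(x)$, respects \eqref{eq:glue}. It induces a morphism of torsors $Y_c\to Y$, which is necessarily an isomorphism. So a torsor is determined by its class. Finally, lifts $s$ to $Y$ and $s'$ to $Y'$ give a lift to the Baer sum with cocycle $c_s+c_{s'}$.
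\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Lemma \ref{lem:shift} for $n=1$ with Propositions \ref{prop:cocycle} and \ref{prop:tors}. The isomorphisms of Lemma \ref{lem:shift} and Proposition \ref{prop:cocycle} commute with restriction along maps of free resolutions. Any two resolutions are related by such a map, so the composite does not depend on $P_\bullet$.
\end{proof}

\section{Abelian group objects and homotopy pullbacks}\label{sec:cor}
We finish by deducing Theorems 1.7 and 1.9 of \cite{vdHL26}. Let $X$ be a log ring, and let ${\rm Log}^{\rm ex}_{/X}$ be the category of exact morphisms of log rings with target $X$. Its products are the fiber products over $X$.

\begin{corollary}
The functor $J\mapsto X\ltimes J$ is an equivalence from $X$-bimodules to abelian group objects in ${\rm Log}^{\rm ex}_{/X}$. As a functor to ${\rm Log}_{/X}$, it has the left adjoint $Y\mapsto X^e_\heartsuit\otimes_{Y^e_\heartsuit}I_Y$.
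\end{corollary}

\begin{proof}
The trivial torsor $X\ltimes J$ lies in ${\rm Log}^{\rm ex}_{/X}$ by Proposition \ref{prop:tors}. A morphism $X\ltimes J\to X\ltimes J'$ over and under $X$ restricts to a bimodule map $f\colon J\to J'$. It must send $u_j$ to $u_{f(j)}$, so it equals $X\ltimes f$. This proves full faithfulness.

Let $Y$ be an abelian group object with multiplication $\mu$. The unit section makes $Y\to X$ surjective. For $j,j'$ in $J=\ker(B\to A)$ we have $jj'=\mu(j,0)\mu(0,j')=\mu(0,0)=0$. By Lemma \ref{lem:fibers}(2) and Proposition \ref{prop:tors}, $Y$ is a $J$-torsor, and the unit section identifies it with $X\ltimes J$. Then $\mu$ comes from a bimodule map $J\oplus J\to J$ that is the identity on each summand, so $\mu$ is fiberwise addition.

The adjunction follows from Lemma \ref{lem:der}, since morphisms $Y\to X\ltimes J$ over $X$ are the same as log derivations $Y\to J$.
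\end{proof}

\begin{corollary}
Let $J$ be an $X$-bimodule. Homotopy pullback against the zero section is an equivalence from the anima of sections of $X\ltimes J[1]\to X$ to the groupoid of exact square-zero extensions of $X$ by $J$.
\end{corollary}

\begin{proof}
Model $J[1]$ by the nerve $BJ$. Let $EJ\to BJ$ be its universal covering, given on edges by $(j_0,j_1)\mapsto j_0-j_1$. The anima of sections is the simplicial set of maps $P_\bullet\to X\ltimes BJ$ over $X$. A map to $BJ$ is a $1$-cocycle, so this simplicial set is the nerve of a groupoid: its objects are the cocycles $c$, and its arrows $c\to c'$ are the $\theta\in\Der(P_0,J)$ with $c'=c+\delta\theta$.

The fibration $X\ltimes EJ\to X\ltimes BJ$ replaces the zero section. Its pullback along $c$ is a covering of $P_\bullet$ with vertices $P_0\ltimes J$, whose edges impose the relation \eqref{eq:glue}. Since the connected components of $P_\bullet$ are contractible, this pullback is homotopy discrete, with $\pi_0=Y_c$. An arrow $\theta$ induces the isomorphism $[x,j]\mapsto[x,j-\theta(x)]$.

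By the proof of Proposition \ref{prop:cocycle}, every torsor is isomorphic to some $Y_c$, and isomorphisms $Y_c\to Y_{c'}$ correspond to lifts $P_0\to Y_{c'}$ with cocycle $c$. These lifts are the maps $x\mapsto[x,-\theta(x)]$ with $c'=c+\delta\theta$. So $c\mapsto Y_c$ is an equivalence onto the groupoid of torsors, and Proposition \ref{prop:tors} completes the proof.
\end{proof}

\end{document}
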